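\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Schneider-Stuhler duality in arbitrary characteristic]{On the duality theorem of Schneider-Stuhler in arbitrary characteristic}
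\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the duality theorem of Schneider-Stuhler and Nori-Prasad for $\Ext^i[\pi,\pi']$ from complex representations of a reductive $p$-adic group $G$ to coefficient fields of any characteristic, including $p$. Here $\pi'$ is any smooth representation, and $\pi$ is admissible and perfect. We show that perfectness is necessary. In characteristic $p$ the Aubert-Zelevinsky complex is formed with derived Jacquet modules, and the degree of the duality goes up by the dimension of $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field of residue characteristic $p$, and $G$ the group of $F$-points of a connected reductive group. For an irreducible complex representation $\pi$ of $G$, Schneider-Stuhler \cite{SS} discovered a duality between $\Ext^i[\pi,\pi']$ and $\Ext^{j}[\pi',D(\pi)]$ in complementary degrees, where $D$ is the Aubert-Zelevinsky involution. They fixed a central character. Nori-Prasad \cite{NP} proved the duality for all smooth $\pi'$.

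The strongest form of this theorem known to us is due to Bezrukavnikov \cite{Be} and Bernstein-Bezrukavnikov-Kazhdan \cite{BBK}. For admissible $\pi$ they identify the homological dual $\RR\Hom_G[\pi,C_c^\infty(G)]$, up to a shift, with the Aubert-Zelevinsky complex of $\pi^\vee$, and they have a version for finitely generated $\pi$. Homological duality has since been studied for covering groups \cite{FP} and for disconnected groups \cite{CK}. In all these works the coefficients have characteristic $0$. Vign\'eras \cite{V2} carried the methods of \cite{SS} over to characteristic $\ell\neq p$.

In this paper we prove both the duality and the formula for the homological dual over a field $k$ of any characteristic. The main new case is ${\rm char}\,k=p$, where we assume that $F$ is a finite extension of $\Q_p$. In this case there is no Haar measure, there are not enough projectives, and neither the Jacquet functor nor the contragredient is exact. We also determine, for every $k$, exactly which admissible $\pi$ satisfy a duality theorem.

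The plan of the proof is taken from \cite{BBK}. One resolves $C_c^\infty(G)$ by spaces of germs of functions at infinity, and discards certain spaces of functions because Laurent series in a central element act on them. We construct the resolution from the Cartan decomposition, so that it makes sense over any $k$. The remaining step is to recognize the Aubert-Zelevinsky complex in the result. In \cite{BBK} this is done with second adjointness and the injectivity of certain induced representations, an argument which is not available in characteristic $p$. We show instead that, on the cone of the relevant map, every polynomial with nonzero constant term in a Hecke operator $T$ is invertible. Admissibility then forces $T$ to be nilpotent on the cohomology of the cone. This suffices because Jacquet modules are obtained by inverting $T$, a principle due to Jacquet and Casselman, and in characteristic $p$ to Emerton \cite{Em} and Heyer \cite{He}.

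\section{The Aubert-Zelevinsky complex}

Throughout, $k$ is a field, and $F$ is a finite extension of $\Q_p$ if ${\rm char}\,k=p$. Representations are smooth and over $k$. Induction is not normalized, and $V^\star$ is the linear dual of $V$. We write $\cD^b(G)\subset\cD^+(G)$ for the bounded and bounded below derived categories. For complexes, $\Hom_G$ denotes morphisms in the derived category, and $\Ext^i_G[X,Y]=\Hom_G[X,Y[i]]$.

Fix a maximal split torus $A_0$ and a minimal parabolic containing it, with set of simple roots $\Sigma$. For $I\subset\Sigma$ let $P_I=M_IN_I$ be the standard parabolic, so that $P_\Sigma=G$, and let $\bar P_I=M_I\bar N_I$ be its opposite. For any of these groups $H$, put $n(H)=\dim_{\Q_p}H$ if ${\rm char}\,k=p$, and $n(H)=0$ otherwise. Set
$$n=n(G),\qquad z=\text{split rank of the center of }G,\qquad d=n+z.$$

Call a compact group \emph{small} if it is pro-$p$ and, when ${\rm char}\,k=p$, torsion free. For a small open subgroup $U$ of $H$ we will use the following facts, which we refer to as \emph{Poincar\'e duality}. The space $H^{n(H)}(U,k)$ is a line, and for every smooth $W$ the Yoneda product gives
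\begin{equation}\label{PD}
\Ext_U^{n(H)-i}[W,k]\cong H^i(U,W)^\star\qquad(i\in\Z).
\end{equation}
These spaces are finite dimensional if $W$ is admissible. Corestriction identifies the lines for different $U$, and then \eqref{PD} interchanges restriction and corestriction. For $H=G$ it is also compatible with conjugation. If ${\rm char}\,k\ne p$ all this is elementary, the last point being unimodularity. If ${\rm char}\,k=p$ it rests on Lazard's work \cite{La}; see \cite[\S2]{SSo}, where the last point is the triviality of the character $\chi_G$.

For $V\in\cD^b(G)$, let $V^\vee$ be the complex of smooth vectors in $\Hom_k[V,W^\bullet]$, where $W^\bullet$ is an injective resolution of $k$. This is the derived contragredient of \cite{Ko,SSo}. It is the usual contragredient if ${\rm char}\,k\neq p$. We have
$$\Hom_G[X,V^\vee]=\Hom_G[X\otimes V,k],\qquad H^i(U,V^\vee)=\Ext^i_U[V,k],$$
so $V^\vee$ is bounded by \eqref{PD}.

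For a parabolic $P=MN$, the functor $\Ind_P^G$ has a left adjoint $L_P$ on derived categories. It preserves bounded complexes, and $L_P\pi$ has admissible cohomology if $\pi$ is admissible. For ${\rm char}\,k\ne p$ we have $L_PV=V_N$, and this is Jacquet's theorem \cite[II.3]{V1}. For ${\rm char}\,k=p$ it is \cite[Theorems A, B, C]{He}, together with the fact from \cite{SSo} that a complex $V$ with $\dim H^*(U,V)<\infty$ has admissible cohomology.

Since the $L_PV$ are only objects of derived categories, some care is needed to assemble them into a complex. A \emph{system} $\sigma$ consists of representations $\sigma_I$ of $M_I$ for $I\subset\Sigma$, and transitive $P_I$-maps $\sigma_J\to\sigma_I$ for $I\subset J$. Systems form an abelian category. To a system we attach the complex
$$\cA(\sigma)=\Big[\sigma_\Sigma\to\bigoplus_{|\Sigma\setminus I|=1}\Ind_{P_I}^G\sigma_I\to\cdots\to\Ind_{P_\emptyset}^G\sigma_\emptyset\Big],$$
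starting in degree $0$, with the usual alternating signs. For a bounded below complex of systems we take the total complex; this respects quasi-isomorphisms. We call such a complex $\sigma$ a \emph{Jacquet system} for $V=\sigma_\Sigma\in\cD^b(G)$ if the maps $L_{P_I}V\to\sigma_I$ given by adjunction are all isomorphisms.

The functor $\sigma\mapsto\sigma_I$ has an exact right adjoint $c_I$. It is given by $(c_I\rho)_J=\Ind_{P_I}^{P_J}\rho$ if $J\supset I$, and $(c_I\rho)_J=0$ otherwise.

\begin{lem}
If $\sigma$ is a Jacquet system and $\tau$ is any bounded below complex of systems, then $\Hom[\sigma,\tau]\to\Hom_G[\sigma_\Sigma,\tau_\Sigma]$ is bijective. Hence a Jacquet system for $V$ is unique up to a unique isomorphism in the derived category.
\end{lem}

\begin{proof}
For $\tau=c_I\rho$ this is the definition. In general, let $I$ be minimal with $\tau_I$ not acyclic. The cone of $\tau\to c_I\tau_I$ is acyclic at $I$, and agrees with $\tau$ at all $J\not\supset I$. We conclude by the five lemma and induction on the number of subsets of $\Sigma$ which contain some $J$ with $\tau_J$ not acyclic.
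\end{proof}

If $V$ has a Jacquet system $\sigma$, we define the \emph{Aubert-Zelevinsky complex} of $V$ to be $\cA(V)=\cA(\sigma)$. It has a finite filtration with graded pieces
$$\bigoplus_{|\Sigma\setminus I|=q}\Ind_{P_I}^G(L_{P_I}V)[-q],\qquad 0\le q\le|\Sigma|.$$
If ${\rm char}\,k\neq p$, the ordinary Jacquet modules form a Jacquet system, and $\cA(V)$ is the complex of \cite{Au}. In general, the Jacquet systems we need are provided by Theorem \ref{comparison}.

\section{The duality theorem}

We first recall the theorem to be extended.

\begin{thm}[\cite{SS}, \cite{NP}]\label{old}
Let $k=\mathbb C$, let $\pi$ be irreducible, and let $d(\pi)$ be the split rank of the center of the Levi subgroup in its cuspidal support. Then $D(\pi)$ is the only irreducible $\pi'$ with $\Ext_G^{d(\pi)}[\pi,\pi']\neq0$, and this space is a line. For every smooth $\pi'$, the Yoneda product into this line identifies $\Ext_G^{d(\pi)-i}[\pi',D(\pi)]$ with $\Ext_G^i[\pi,\pi']^\star$.
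\end{thm}

Call a representation \emph{free} if it is a finite direct sum of representations $k[G/U]$ with $U$ small and open. An object of $\cD^b(G)$ is \emph{perfect} if it can be obtained from free representations by shifts, cones and direct summands. Over $\mathbb C$ every finitely generated representation is perfect. Other fields are discussed in Section \ref{apps}. For admissible $\pi$ we put
$$\cS(\pi)=\cA(\pi^\vee)^\vee\in\cD^b(G).$$
Here is the main result.

\begin{thm}\label{main}
Let $k$ be any field, with $F$ finite over $\Q_p$ if ${\rm char}\,k=p$. Let $\pi$ be an admissible representation of $G$ over $k$.
\begin{enumerate}
\item If $\pi$ is perfect, there is a linear form ${\rm tr}$ on $\Ext^d_G[\pi,\cS(\pi)]$ such that, for every smooth $\pi'$ and every $i$, the pairing
$$\Ext^i_G[\pi,\pi']\times\Ext^{d-i}_G[\pi',\cS(\pi)]\longrightarrow\Ext_G^d[\pi,\cS(\pi)]\stackrel{\rm tr}{\longrightarrow}k$$
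identifies the second space with the dual of the first.
\item Conversely, suppose that for some $Y\in\cD^+(G)$ there are isomorphisms $\Ext^i_G[\pi,\pi']^\star\cong\Ext_G^{d-i}[\pi',Y]$ for all $i$, natural in the smooth representation $\pi'$. Then $\pi$ is perfect.
\item If ${\rm char}\,k\ne p$ and $\pi$ has finite length, perfect or not, then $\Ext^i_G[\pi,\pi']^\star\cong\Ext_G^{d-i}[\pi',\cS(\pi)]$ for every smooth $\pi'$ of finite projective dimension.
\item Let $k$ be algebraically closed with ${\rm char}\,k\neq p$, and let $\pi$ be irreducible and perfect. Define $d(\pi)$ as in Theorem \ref{old}. Then $\Ext_G^i[\pi,-]=0$ for $i>d(\pi)$. There is exactly one irreducible $\pi'$ with $\Ext_G^{d(\pi)}[\pi,\pi']\ne0$, and this space is a line.
\end{enumerate}
\end{thm}

For $k=\mathbb C$ and $\pi$ irreducible, $\cS(\pi)=D(\pi)[d(\pi)-z]$ by \cite{Au}, so we recover Theorem \ref{old}. We do not assert an analogue of (4) in characteristic $p$.

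Let $\cH=C_c^\infty(G,k)$. On functions on $G$ we let $G\times G$ act by $((g_1,g_2)f)(x)=f(g_1^{-1}xg_2)$. For $V\in\cD^b(G)$, take the complex of homomorphisms for the first factor from $V$ into an injective resolution of the $G\times G$-module $\cH$, and pass to smooth vectors for the second factor. The result is the \emph{homological dual} $\DD(V)\in\cD^+(G)$. Most of our work goes into the next theorem, which needs no perfectness. In characteristic $0$ it is the main theorem of \cite{BBK}.

\begin{thm}\label{comparison}
For every admissible $\pi$, the complex $\pi^\vee$ has a Jacquet system, and there is an isomorphism, functorial in $\pi$,
$$\DD(\pi)\cong\cA(\pi^\vee)[-z].$$
\end{thm}

We prove Theorem \ref{comparison} in Sections 4--6, and deduce Theorem \ref{main} in Sections 7 and 8.

\section{Germs of functions at infinity}

Let $K_0$ be the stabilizer of a special point in the apartment of $A_0$ in the extended building. We use the Iwasawa and Cartan decompositions \cite[3.3]{Ti} for $(G,K_0)$ and $(M_I,K_0\cap M_I)$. For $\alpha\in\Sigma$, extend ${\rm val}\circ\alpha$ from $A_0$ to a homomorphism $M_\emptyset\to\mathbb R$, and let $M_\emptyset^+$ be the set where all of these are $\geq 0$. By the Cartan decomposition $G=K_0M_\emptyset^+K_0$, they extend from $M_\emptyset^+$ to $K_0$-biinvariant functions $h_\alpha$ on $G$. For $t\geq0$ put
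$$M_I(t)=(K_0\cap M_I)\,\{m\in M_\emptyset^+: h_\alpha(m)>t\text{ for all }\alpha\notin I\}\,(K_0\cap M_I).$$
Then $M_I(t)\subset M_J(t)$ for $I\subset J$, and
\begin{equation}\label{region}
K_0M_I(t)K_0=\{g\in G:h_\alpha(g)>t\text{ for all }\alpha\notin I\}.
\end{equation}

Fix $I$, and drop it from the notation. Say that $m\to\infty$ in $M$ if $m$ eventually lies in each $M(t)$. By the Cartan decomposition of $M$ and the compactness of $M_\emptyset/A_0$, this means that ${\rm Ad}(m)\to0$ on the Lie algebra of $N$. Fix $a\in A_0$, central in $M$, with ${\rm val}\,\alpha(a)>0$ for all $\alpha\notin I$. We then have:
\begin{itemize}
\item As $m\to\infty$, $mxm^{-1}\to1$ and $m^{-1}\bar xm\to1$, uniformly for $x$ and $\bar x$ in compact subsets of $N$ and $\bar N$.
\item $aM(t)\subset M(t)$. Given $t$ and a compact set $\Gamma\subset M$, we have $\Gamma M(t')\Gamma\subset M(t)$ for large $t'$, and $\Gamma a^j\subset M(t)$ for large $j$.
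\end{itemize}
Write $K_H=K\cap H$. Call a small open normal subgroup $K$ of $K_0$ \emph{good} if it has an Iwahori factorization $K=K_NK_MK_{\bar N}$ with $aK_Na^{-1}\subset K_N$ and $a^{-1}K_{\bar N}a\subset K_{\bar N}$. Good subgroups form a basis of neighborhoods of $1$.

Let $\cC(G)$ be the space of functions on $G$ which are biinvariant under some open subgroup. Let $\cC_0(M)\subset\cC(M)$ consist of the functions vanishing on some $M(t)$. It is stable under $M\times M$. The quotient $\cG=\cG_I=\cC(M)/\cC_0(M)$ is the space of \emph{germs}. We view it as a representation of $\bar P\times P$ on which $\bar N\times N$ acts trivially. The following is our substitute for the description of germs in \cite[\S2]{BBK} by the wonderful compactification.

\begin{prop}\label{germs}
The restriction map $\cC(G)\to\cG$ is $\bar P\times P$-equivariant, and the resulting map $\Theta:\cC(G)\to\Ind_{\bar P\times P}^{G\times G}\cG$ is surjective.
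\end{prop}

\begin{proof}
Let $f\in\cC(G)$, $\bar x\in\bar N$ and $x\in N$. For $m\to\infty$ we eventually have
$$f(\bar xmx)=f(\bar x(mxm^{-1})m)=f(\bar xm)=f(m(m^{-1}\bar xm))=f(m).$$
This proves equivariance. Note that $\Theta f(x,y)$ is the germ of $m\mapsto f(x^{-1}my)$.

An element of the induced representation takes finitely many values on $K_0\times K_0$. It is therefore a sum of translates of elements $\psi$ of the following kind: for some good $K$, $\psi$ is $K\times K$-invariant and supported on $\bar PK\times PK$, and $\psi(1,1)$ is the germ of a $K_M$-biinvariant function $\varphi$. We show that such a $\psi$ is in the image.

Let $\Xi$ be the compact set $(K_0\times K_0)\setminus(\bar PK\times PK)$. We claim that for large $t$,
\begin{equation}\label{separate}
x^{-1}M(t)y\cap M(t)=\emptyset\quad\text{for all }(x,y)\in\Xi.
\end{equation}
If not, there are $m_j,m_j'\to\infty$ and $(x_j,y_j)\to(x,y)\in\Xi$ with $x_j^{-1}m_jy_j=m_j'$. Let $o$ be the base point of $P\backslash G$. As $m\to\infty$, $\xi m\to o$ uniformly for $\xi$ in compact subsets of the dense open cell $o\bar N$. Choose $\xi$ with both $\xi$ and $\xi x^{-1}$ in this cell. Then $\xi m_j'\to o$ and $\xi x_j^{-1}m_jy_j\to oy$, so $y\in P$. The same argument on $G/\bar P$ gives $x\in\bar P$. This contradicts $(x,y)\in\Xi$.

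Take $t$ so large that \eqref{separate} holds, and that $mK_Nm^{-1}\subset K_N$ and $m^{-1}K_{\bar N}m\subset K_{\bar N}$ for $m\in M(t)$. For such $m$ we have $KmK=K_N(K_MmK_M)K_{\bar N}$, hence $KmK\cap M=K_MmK_M$. So there is a function $f$ equal to $\varphi(m)$ on $KmK$ for $m\in M(t)$, and zero outside $KM(t)K$. Since $\Xi$ is stable under right multiplication by $K\times K$, \eqref{separate} shows that $\Theta f$ vanishes on $\Xi$. Hence $\Theta f=\psi$.
\end{proof}

Put $E_I=\Ind_{\bar P}^G\cG$, the induction being in the first variable. This is a representation of $G\times M$. By Proposition \ref{germs} we have surjections
\begin{equation}\label{quotients}
\cC(G)\to\Ind_P^GE_I,\qquad\cC(G)\to\Ind_{K_P}^KE_I,\qquad\cC(G)\to E_I,
\end{equation}
where the inductions are now in the second variable. An element of $\cC(G)$ has finitely many translates under $K_0\times K_0$. Hence the three kernels consist of the functions which vanish, for some $t$, on $K_0M(t)K_0$, on $K_0M(t)K$, and on $K_0M(t)$, respectively. In particular the quotients $E_I$ of $E_\Sigma=\cC(G)$ form a system $E$, with a commuting action of the first copy of $G$.

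\begin{cor}\label{resolution}
The complex $\cA(E)$ of representations of $G\times G$ is a resolution of the space $B_0$ of those $f\in\cC(G)$ on whose support all the $h_\alpha$ are bounded.
\end{cor}

\begin{proof}
The complex is the direct limit over $t$ of complexes whose $I$-th term is the space of functions in $\cC(G)$ restricted to the set \eqref{region}. For fixed $t$, partition $G$ according to the set $\Sigma'=\{\alpha:h_\alpha(g)>t\}$. The complex splits accordingly. The summand indexed by $\Sigma'$ is a space of functions tensored with the augmented cochain complex of the simplex on $\Sigma'$. It is exact unless $\Sigma'$ is empty.
\end{proof}

\section{Some homological lemmas}

We claim no originality for the lemmas of this section. The last two are close to results in \cite{Em,He}. We give proofs in the form needed later. The first one requires an argument because smooth induction need not be exact in characteristic $p$, see \cite{SSo2}.

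\begin{lem}\label{diagonal}
For $i>0$ we have $\RR^i\Ind_N^Pk=0$, and $\RR^i\Ind_G^{G\times G}k=0$ for the diagonal embedding.
\end{lem}

\begin{proof}
For $H$ closed in $H'$, inducing an injective resolution gives
$$\RR^i\Ind_H^{H'}k=\varinjlim_U\prod_{x\in H\backslash H'/U}H^i(H\cap xUx^{-1},k),$$
where $U$ runs over small open subgroups of $H'$. We may assume ${\rm char}\,k=p$. For $U$ in a basis of neighborhoods of $1$, we must find $U'\subset U$ such that restriction from $H\cap xUx^{-1}$ to $H\cap xU'x^{-1}$ is zero on $H^i$ for all $x$ at once. Since $N$ is normal in $P$ and $H^i(N\cap U,k)$ is finite dimensional, this is clear in the first case.

For the second, embed $G$ in some $\GL_m(\Q_p)$, and put $\mathfrak l_r={\rm Lie}(G)\cap p^rM_m(\Z_p)$ and $U_r=\exp\mathfrak l_r$ for large $r$. For $g\in G$ let $\mathfrak l=\mathfrak l_r\cap{\rm Ad}(g)\mathfrak l_r$. The series $\exp$ and $\log$ commute with conjugation, so
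$$U_r\cap gU_rg^{-1}=\exp\mathfrak l,\qquad U_{r+1}\cap gU_{r+1}g^{-1}=\exp p\mathfrak l.$$
As $[\mathfrak l,\mathfrak l]\subset p^r\mathfrak l$, the group $\exp\mathfrak l$ is uniform \cite[\S9.4]{DDMS}. By Lazard's theorem \cite[V.2.2]{La}, its cohomology is the exterior algebra on $H^1$. The subgroup $\exp p\mathfrak l$ consists of $p$-th powers. So restriction to it kills $H^1$, and hence kills $H^i$ for all $i>0$.
\end{proof}

Fix a representation $\pi$ of $G$. For a representation $B$ of a product $G\times H$, let $\Phi_H(B)$ be the space of $H$-smooth vectors in $\Hom_G[\pi,B]$. The functor $\Phi_H$ is right adjoint to the exact functor $\pi\boxtimes-$. So it preserves injectives, and for $U$ compact open in $H$,
\begin{equation}\label{Phi}
H^i(U,\RR\Phi_H(B))=\Ext^i_{G\times U}[\pi,B].
\end{equation}
By definition $\DD(\pi)=\RR\Phi_G(\cH)$. Also $\cC(G)=\Ind_G^{G\times G}k$, so Lemma \ref{diagonal} and Frobenius reciprocity give
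\begin{equation}\label{dual}
\RR\Phi_G(\cC(G))=\pi^\vee,\qquad\Ext^i_{G\times U}[\pi,\cC(G)]=\Ext^i_U[\pi,k].
\end{equation}
These formulas also hold when $\pi$ is a bounded complex.

\begin{lem}\label{commute}
Let $P=MN$ be a parabolic subgroup of a reductive group $H$ over $F$. Then $\Phi$ and $\RR\Phi$ commute with inflation from $M$ to $P$, and with $\Ind_P^H$. In particular, if $\Lambda$ is an injective representation of $G\times M$, then $\Ind_P^H\Lambda$ is $\Phi_H$-acyclic.
\end{lem}

\begin{proof}
The functors $\Phi$ and $\Ind_P^H$ commute because their left adjoints do. This passes to derived functors, since induction from representations of $P$ is exact and preserves injectives.

Clearly $\Phi$ commutes with inflation. It remains to show that $\RR^i\Phi_P(\Lambda)=0$ for $i>0$. The tensor product of $\Lambda$ with a finite dimensional representation of $K_M$ is injective over $G\times K_M$. So the Hochschild-Serre spectral sequence gives
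$$\Ext^i_{G\times K_P}[\pi,\Lambda]=\Hom_{G\times K_M}[\pi,H^i(K_N,k)\otimes\Lambda].$$
The finite dimensional space $H^i(K_N,k)$ dies on an open subgroup of $K_N$. Hence the direct limit over $K$ is zero.
\end{proof}

The next lemma is the device used in \cite[\S2]{BBK}.

\begin{lem}\label{laurent}
Let $c$ be central in $G$, let $U$ be a profinite group, and let $B$ be a representation of $G\times U$ on which every nonzero polynomial in $c$ acts bijectively. If $\pi$ is admissible, then $\Ext^*_{G\times U}[\pi,B]=0$.
\end{lem}

\begin{proof}
If a nonzero polynomial in $c$ kills $\pi$, it acts on these groups both as zero and bijectively, so they vanish. In general, choose a decreasing basis $U_j$ of compact open subgroups of $G$. The subrepresentation $\pi_j$ generated by $\pi^{U_j}$ is killed by such a polynomial. Now use the exact sequence $0\to\bigoplus\pi_j\to\bigoplus\pi_j\to\pi\to0$.
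\end{proof}

Let $P=MN$ and $a$ be as in Section 4, and let $K$ be good. For a representation $W$ of $P$, define an operator $T$ on $W^{K_P}$ by
$$Tw=\sum_{x\in K_N/aK_Na^{-1}}xaw.$$
Its $j$-th power is given by the same formula with $a^j$ in place of $a$. If $W$ is a representation of $G$, then $T$ preserves $W^K$, because the elements $x$ represent $K/(K\cap aKa^{-1})$. Through injective resolutions, $T$ acts on cohomology. Put $N_j=a^{-j}K_Na^j$; these groups increase to $N$. Conjugation by the $a^{-j}$ gives
\begin{equation}\label{localize}
H^i(K_P,W)[T^{-1}]=\varinjlim_jH^i(K_MN_j,W),
\end{equation}
with corestrictions as transition maps.

\begin{lem}\label{KP}
For $V\in\cD^+(G)$, restriction induces $H^i(K,V)[T^{-1}]\cong H^i(K_P,V)[T^{-1}]$.
\end{lem}

\begin{proof}
Let $W$ be a representation of $G$ and $w\in W^{K_P}$. For large $j$, $w$ is fixed by $a^{-j}K_{\bar N}a^j$. Then $a^jw$ is fixed by $K\cap a^jKa^{-j}$, so $T^jw\in W^K$. Thus $W^K[T^{-1}]=W^{K_P}[T^{-1}]$. Apply this to an injective resolution of $V$. Its terms are injective over $K$, hence acyclic for the closed subgroup $K_P$.
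\end{proof}

\begin{lem}\label{recognize}
Let $V\in\cD^b(G)$ and $Y\in\cD^b(M)$, and let $u:V\to Y$ be a morphism in $\cD^b(P)$. Suppose that $u$ induces an isomorphism on $H^*(K_P,-)[T^{-1}]$ for every good $K$. Then the induced map $L_PV\to Y$ is an isomorphism.
\end{lem}

\begin{proof}
Let $C$ be the cone of $u$. Let $N'$ be compact open in $N$, and $x\in H^i(N',C)$. For a small enough good $K$, the group $K_M$ normalizes $N'$ and $x$ is the restriction of a class $y$ on $K_MN'$. By \eqref{localize}, the corestriction of $y$ to $K_MN_j$ is zero for large $j$. Restrict this to $N_j$. The double coset formula has only one term, so the corestriction of $x$ to $N_j$ is zero.

Thus $\varinjlim_j H^*(N_j,C)=0$ for any one good $K$. By Poincar\'e duality, the inverse system $\Ext^*_{N_j}[C,k]$ is dual to this direct system, so its $\varprojlim$ and $\varprojlim^1$ vanish. The Milnor sequence for $C=\varinjlim\ind_{N_j}^NC$ now gives $\Ext_N^*[C,k]=0$.

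The same sequence gives $\Ext_N^i[k,k]=0$ for $i>0$. Indeed, restriction from $N_{j+r}$ to $N_j$ is conjugate to restriction from $K_N$ to $a^rK_Na^{-r}$, which kills $H^i(K_N,k)$ for large $r$.

The representation $\Lambda=\Ind_1^Mk$ is injective, with $\Hom_M[\rho,\Lambda]=\rho^\star$. Its inflation is $\Ind_N^Pk$, so $\Ext^*_P[-,\Lambda]=\Ext_N^*[-,k]$ by Lemma \ref{diagonal}. The two vanishing statements show that both arrows in
$$\Ext^i_M[Y,\Lambda]\to\Ext^i_P[Y,\Lambda]\to\Ext^i_P[V,\Lambda]=\Ext_M^i[L_PV,\Lambda]$$
are bijective. The composite is the dual of $H^{-i}(L_PV)\to H^{-i}(Y)$.
\end{proof}

\section{The homological dual of an admissible representation}

In this section we prove Theorem \ref{comparison}. A system $B$ with a commuting action of $G$ embeds in $\bigoplus_Ic_I\Lambda_I$, where $\Lambda_I$ is an injective representation of $G\times M_I$ containing $B_I$. Fix a resolution of the system $E$ of Section 4 by such sums. Applying $\Phi_{M_I}$ to the $I$-th component gives a complex of systems $\sigma$, functorial in $\pi$. By Lemma \ref{commute}, Corollary \ref{resolution} and \eqref{dual},
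$$\sigma_I=\RR\Phi_{M_I}(E_I),\qquad\sigma_\Sigma=\pi^\vee,\qquad\cA(\sigma)=\RR\Phi_G(B_0).$$
In Step 1 we show that $\DD(\pi)\cong\cA(\sigma)[-z]$. In the other steps we show that $\sigma$ is a Jacquet system.

\medskip
\noindent{\bf Step 1: The center.} Choose valuations $\nu_1,\dots,\nu_z:G\to\Z$ of rational characters, and elements $c_1,\dots,c_z$ of the split center, with $\nu_j(c_j)>0$ and $\nu_i(c_j)=0$ for $i\ne j$. Let $B_j\subset B_0$ consist of the functions on whose support $\nu_1,\dots,\nu_j$ are bounded. Then $B_z=\cH$. Let $B_j^\pm\subset B_{j-1}$ consist of the functions on whose support $\pm\nu_j$ is bounded below. Cutting a function along $\nu_j\geq0$ shows that
$$0\to B_j\to B_j^+\oplus B_j^-\to B_{j-1}\to0$$
is an exact sequence of representations of $G\times G$.

The field of Laurent series in $c_j^{\pm1}$ acts on $B_j^\pm$. Indeed, the sums involved are finite at each point, and central translations preserve biinvariance and the other support conditions. By Lemma \ref{laurent} and \eqref{Phi}, $\RR\Phi_G(B_j^\pm)=0$. Hence $\RR\Phi_G(\cH)\cong\RR\Phi_G(B_0)[-z]$.

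\medskip
\noindent{\bf Step 2: Finiteness.} Fix $I\neq\Sigma$ and a good $K$. We show that $\sigma_I$ is bounded, and that $H^*(K_P,\sigma_I)$ is finite dimensional.

Let $U$ be small and open in $M$. Derived $U$-invariants in the second variable are computed by locally constant cochains, so they commute with $\Ind_{\bar P}^G$ in the first variable. Therefore
$$H^i(U,\sigma_I)=\Ext^i_{G\times U}[\pi,\Ind_{\bar P}^G\cG]=\Ext^i_{M\times U}[L_{\bar P}\pi,\cG].$$
Suppose $f\in\cC(M)$ vanishes on $M(t)$. Then so do the functions $f(a^j\,\cdot)$ for $j\geq0$, and at any given point they vanish for large $j$. Hence Laurent series in this translation act on $\cC_0(M)$. Since $L_{\bar P}\pi$ has admissible cohomology, Lemma \ref{laurent} for $M$ lets us replace $\cG$ by $\cC(M)$. By \eqref{dual} for $M$,
\begin{equation}\label{casselman}
H^i(U,\sigma_I)\cong\Ext^i_U[L_{\bar P}\pi,k].
\end{equation}
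These spaces are finite dimensional, and vanish outside a range of degrees independent of $U$. So $\sigma_I$ is bounded.

As $K_N$ acts trivially on $\sigma_I$, the derived $K_N$-invariants of $\sigma_I$ have a finite filtration with graded pieces $H^b(K_N,k)\otimes\sigma_I[-b]$. Each $H^b(K_N,k)$ is a finite iterated extension of trivial representations of $K_M$. Hence $H^*(K_P,\sigma_I)$ is finite dimensional.

\medskip
\noindent{\bf Step 3: The Hecke operator on the cone.} Let $W^\bullet$ be an injective resolution of $k$ over $G$. By Lemma \ref{diagonal}, $\cI=\Ind_G^{G\times G}W^\bullet$ is an injective resolution of $\cC(G)$. We realize $\cI^q$ as the smooth vectors in the space of functions $f:G\to W^q$, for the action $((g_1,g_2)f)(g)=g_1f(g_1^{-1}gg_2)$.

Let $\cJ$ be an injective resolution of $E_I$ over $G\times P$, and lift $\cC(G)\to E_I$ to a $G\times P$-map $\cI\to\cJ$. Taking invariants in the second variable, put
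$$Z={\rm Cone}\big(\cI^K\to\cJ^{K_P}\big).$$
This is a bounded below complex of injective representations of $G$, with an endomorphism $T$. We claim that \emph{$Q(T)$ is a quasi-isomorphism of $Z$ for every polynomial $Q$ with $Q(0)\ne0$.}

It suffices to prove this for $Z^{K'}$, for all open subgroups $K'\subset K_0$. By Shapiro's lemma, $Z^{K'}$ is the cone of a map which induces on cohomology the map
$$\rho:H^*(K'\times K,\cC(G))\to H^*(K'\times K,\Ind_{K_P}^KE_I)$$
coming from \eqref{quotients}. Put $\Omega(t)=K_0M(t)K$, and let $\cC_t\subset\cC(G)$ and $\cI_t\subset\cI$ consist of the functions vanishing on $\Omega(t)$. These are direct summands over $K'\times K$, and $\cI_t$ is an injective resolution of $\cC_t$. Moreover $\Ind_{K_P}^KE_I=\varinjlim\cC(G)/\cC_t$. So $\rho$ is surjective, with kernel $\varinjlim_tH^*(\cI_t^{K'\times K})$. It is therefore enough to show that, for large $t$, $T$ preserves $\cI_t^{K'\times K}$ and $Q(T)$ is bijective on it. We have
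$$(T^jf)(g)=\sum_{x\in K_N/a^jK_Na^{-j}}f(gxa^j).$$
For large $t$ and $m\in M(t)$,
$$mKa\subset(mK_Nm^{-1})(mK_Ma)K\subset\Omega(t).$$
Hence $\Omega(t)Ka\subset\Omega(t)$, and $T$ preserves $\cI_t^{K'\times K}$.

Now fix $g\in G$. By the Iwasawa decomposition, $gK\subset K_0\Gamma\bar\Gamma$ for some compact sets $\Gamma\subset M$ and $\bar\Gamma\subset\bar N$. Therefore
$$gKa^j\subset K_0(\Gamma a^j)(a^{-j}\bar\Gamma a^j)\subset\Omega(t)$$
for all large $j$. For these $j$ we have $(T^jf)(g)=0$ for every $f\in\cI_t^{K'\times K}$. Thus the action of $k[T]$ on $\cI_t^{K'\times K}$ extends to $k[[T]]$, in which $Q$ is a unit. This proves the claim.

\medskip
\noindent{\bf Step 4: Conclusion.} Since $Z$ is a bounded below complex of injectives, each such $Q(T)$ is a homotopy equivalence. So it acts bijectively on $\Ext_G^i[\pi,Z]$. By \eqref{Phi} and Lemma \ref{commute}, we have an exact sequence of $k[T]$-modules
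$$\cdots\to H^i(K,\pi^\vee)\to H^i(K_P,\sigma_I)\to\Ext^i_G[\pi,Z]\to H^{i+1}(K,\pi^\vee)\to\cdots.$$
Its first map is restriction to $K_P$ followed by the structure map $u:\sigma_\Sigma\to\sigma_I$, because $u$ is induced by $\cC(G)\to E_I$.

By Poincar\'e duality and Step 2, $\Ext^i_G[\pi,Z]$ is finite dimensional. The minimal polynomial of $T$ on it must then be a power of $T$. Hence
$$H^i(K,\pi^\vee)[T^{-1}]\cong H^i(K_P,\sigma_I)[T^{-1}]$$
for all $i$ and all good $K$. By Lemmas \ref{KP} and \ref{recognize}, $L_P(\pi^\vee)\to\sigma_I$ is an isomorphism. So $\sigma$ is a Jacquet system for $\pi^\vee$, and Theorem \ref{comparison} is proved. \qed

\section{A formal duality theorem}

The proposition below is the usual description of a Serre functor as a Nakayama functor. For characteristic $0$ see \cite{BBK,FP}. In characteristic $p$ it can also be extracted from the six functor formalism of Heyer-Mann \cite{HM}. We give a direct proof.

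For a free representation $R$, put $R^\dagger=\Hom_G[R,\cH]$, so that $k[G/U]^\dagger\cong k[G/U]$. As a representation of $U$, the space $\cH$ is a direct sum of copies of $C^\infty(U)$, so it has no higher cohomology. It follows that $\DD(C)=C^\dagger$ for a bounded complex $C$ of free representations, and that $\DD$ preserves perfect objects.

\begin{lem}\label{free}
For $R$ free and $W$ smooth, there is an isomorphism, natural in $R$ and $W$,
$$\Ext_G^{n-i}[R^\dagger\otimes W,k]\cong\Ext^i_G[R,W]^\star.$$
\end{lem}

\begin{proof}
For $R=k[G/U]$ this is \eqref{PD}. Morphisms between such representations are linear combinations of composites of three kinds of maps: the isomorphisms $k[G/U]\cong k[G/gUg^{-1}]$, the projections $k[G/U']\to k[G/U]$ for $U'\subset U$, and the pull-backs $k[G/U]\to k[G/U']$. On $\Ext^*_G[-,W]$ and on $\Ext^*_G[-\otimes W,k]$ they induce conjugation, restriction and corestriction, respectively. The functor $\dagger$ inverts the first kind and interchanges the other two. So naturality in $R$ amounts to the compatibilities of \eqref{PD} recalled in Section 2.
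\end{proof}

\begin{lem}\label{truncate}
A perfect representation $\pi$ has a resolution $\cdots\to R_1\to R_0$ by free representations, whose subgroups $U$ can be taken from any given basis of small open subgroups. Put $C_j=[R_j\to\cdots\to R_0]$. Then $\pi$ is a direct summand of $C_j$ in $\cD^b(G)$ for large $j$. Moreover $\varinjlim\mathcal F(C_j)=\mathcal F(\pi)$ for every covariant cohomological functor $\mathcal F$ from perfect objects to vector spaces.
\end{lem}

\begin{proof}
If $V$ is perfect, the functors $\Ext_G^i[V,-]$ on representations commute with filtered direct limits and vanish for large $i$, since this holds for $V=k[G/U]$. In particular $\pi$ is finitely generated. So it is a quotient of a free $R_0$, and the kernel is again perfect. Repeating this gives the resolution.

The cone of $C_j\to\pi$ is $V_j[j+1]$ for a perfect representation $V_j$. The map $\pi\to V_j[j+1]$ vanishes for large $j$, which gives the second assertion. The transition map $V_j[j+1]\to V_{j'}[j'+1]$ vanishes for $j'\gg j$, which gives the third.
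\end{proof}

\begin{prop}\label{formal}
For a perfect representation $\pi$ there is an isomorphism, natural in $X\in\cD^b(G)$,
$$\Hom_G[\pi,X]^\star\cong\Hom_G[X,\DD(\pi)^\vee[n]].$$
\end{prop}

\begin{proof}
Call a representation $W$ \emph{locally acyclic} if $H^i(U,W)=0$ for all $i>0$ and all small open $U$. These $U$ have cohomological dimension $n$. So by truncating an injective resolution, we can map any bounded complex quasi-isomorphically to a bounded complex of locally acyclic representations. It is therefore enough to treat such complexes $X$, and chain maps between them.

Let $C$ be a bounded complex of free representations. Then $\Hom_G[C,X]$ is computed by the double complex $\Hom_G[C^r,X^s]$. By Lemma \ref{free}, $\Ext^i_G[(C^r)^\dagger\otimes X^s,k]$ vanishes for $i\neq n$, and for $i=n$ these groups form the dual double complex. The degenerate spectral sequence gives
$$\Hom_G[C,X]^\star\cong\Ext_G^n[C^\dagger\otimes X,k]=\Hom_G[X,\DD(C)^\vee[n]],$$
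naturally for chain maps in $C$ and $X$. Take $C=C_j$ and pass to the limit by Lemma \ref{truncate}.
\end{proof}

\section{Proof of the duality theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Theorem \ref{comparison}, $\DD(\pi)^\vee[n]\cong\cS(\pi)[d]$. By Proposition \ref{formal}, this object represents the functor $X\mapsto\Hom_G[\pi,X]^\star$. Let ${\rm tr}$ correspond to its identity map. By Yoneda's lemma the isomorphism is given by composition followed by ${\rm tr}$. Now take $X=\pi'[i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The hypothesis implies that $\Ext^i_G[\pi,-]$ vanishes for large $i$. It also implies that $\Ext^i_G[\pi,-]$ commutes with direct sums, since its dual takes sums to products.

Being admissible, $\pi$ has countable dimension. So it has a resolution by countable sums of free representations. As in Lemma \ref{truncate}, the map $C\to\pi$ from a long enough truncation $C$ of this resolution has a section in $\cD^b(G)$. Write $C$ as the union of an increasing sequence of subcomplexes $C(m)$ of free representations. These are uniformly bounded, so $\Ext^i_G[\pi,-]$ commutes with their direct sum. The exact sequence $0\to\bigoplus C(m)\to\bigoplus C(m)\to C\to0$ then gives $\Hom_G[\pi,C]=\varinjlim\Hom_G[\pi,C(m)]$. Hence the section factors through some $C(m)$, and $\pi$ is perfect.
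\end{proof}

In the rest of this section ${\rm char}\,k\neq p$. Free representations are then projective. Also, subrepresentations of finitely generated representations are finitely generated, by \cite{Da} together with the second adjointness proved in \cite{DHKM}. So every finitely generated $V$ has a free resolution $R_\bullet$, and $\DD(V)=R_\bullet^\dagger$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $R_\bullet$ be a free resolution of $\pi$, and $X_\bullet$ a finite projective resolution of $\pi'$. By Lemma \ref{free}, the dual of the double complex $\Hom_G[R_r,X_s]$ is $\Hom_G[X_s,(R_r^\dagger)^\vee]$. Each diagonal has finitely many nonzero terms. The first complex computes $\Ext_G^*[\pi,\pi']$, and the second computes $\Ext_G^*[\pi',\DD(\pi)^\vee]$. Now apply Theorem \ref{comparison}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
We use the following facts from \cite[Chapter II]{V1}. Representations of finite length are admissible. Parabolic induction and Jacquet functors preserve finite length. For admissible $V$ we have $(V^\vee)_N\cong(V_{\bar N})^\vee$.

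Put $e=d(\pi)$ and $r=e-z$. Then $r$ is the largest corank $|\Sigma\setminus I|$ for which $\pi_{N_I}\neq0$. Consider the representations $V$ of finite length whose Jacquet modules of corank $>r$ vanish, and put
$$s(V)=\sum_{|\Sigma\setminus I|=r}{\rm length}(V_{N_I}).$$
This class and the additive function $s$ are preserved by $V\mapsto V^\vee$. By Theorem \ref{comparison}, $\DD^iV=\Ext_G^i[V,\cH]$ has finite length, and vanishes for $i>e$.

Up to a twist by a character of the second copy of $M$, we have $\cH_N\cong C_c^\infty(G/N)=\Ind_P^GC_c^\infty(M)$. Using a free resolution of $V$ and Frobenius reciprocity, we get, up to this twist,
$$(\DD^iV)_N\cong\Ext^i_G[V,\cH_N]\cong\Ext_M^i[V_N,C_c^\infty(M)].$$
This vanishes if $P$ has corank $>r$. If $P$ has corank $r$, then $V_N$ is cuspidal. By Theorem \ref{comparison} for $M$, the last group is then $(V_N)^\vee$ for $i=e$, and zero otherwise. So the $\DD^iV$ are in our class, and
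\begin{equation}\label{size}
s(\DD^eV)=s(V),\qquad s(\DD^iV)=0\quad(i\neq e).
\end{equation}

Since $\pi$ is perfect, it has a finite resolution by finitely generated projectives, so $\DD\DD\pi\cong\pi$. Read this in the Grothendieck group, and count the irreducible constituents with $s>0$. There is one in $\pi$. By \eqref{size}, each such constituent of $\DD^e\pi$ contributes at least one to $\DD\DD\pi$, with a positive sign, and nothing else contributes. So $\DD^e\pi$ has exactly one constituent $\tau$ with $s(\tau)>0$, and it has multiplicity one.

By Theorem \ref{comparison}, an irreducible quotient $\tau'$ of $\DD^e\pi$ is a quotient of a representation induced from corank $r$. Then $\tau'^\vee$ embeds in such a representation, so $s(\tau')>0$. Hence $\tau$ is the cosocle of $\DD^e\pi$.

Finally, by Proposition \ref{formal}, $\Ext^i_G[\pi,\pi']=0$ for $i>e$, and $\Ext_G^e[\pi,\pi']^\star=\Hom_G[\pi',(\DD^e\pi)^\vee]$. For irreducible $\pi'$, this is a line if $\pi'=\tau^\vee$, and zero otherwise.
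\end{proof}

\begin{remark}
For inner forms of $\GL_m(F)$, a distinguished constituent of the Aubert dual modulo $\ell$ was found by M\'inguez-Secherre \cite{MS} for all irreducible representations. In that case our $\tau$ is their $(\pi^\vee)^\star$.
\end{remark}

\section{Examples and applications}\label{apps}

We first show that there are many perfect representations. Part (3) below is close to the work of Hoff-Meier-Spie\ss{} and Heyer \cite{HMS} on the right adjoint of parabolic induction.

\begin{prop}\label{examples}
\begin{enumerate}
\item If ${\rm char}\,k\neq p$, a finitely generated representation is perfect if and only if its restriction to every compact open subgroup is projective.
\item If ${\rm char}\,k=p$ and $G$ has no element of order $p$, every finite dimensional representation is perfect.
\item For any $k$, if $\rho$ is an admissible perfect representation of $M$, then $\Ind_P^G\rho$ is admissible and perfect.
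\end{enumerate}
\end{prop}

\begin{proof}
The extended building is a contractible cell complex on which $G$ acts with compact open stabilizers $G_c$ and finitely many orbits of cells. So any $\pi$ has a finite resolution by finite sums of representations $\ind_{G_c}^G(\pi\otimes\epsilon_c)$, with $\epsilon_c$ an orientation character.

In (1), the condition thus implies that $\pi$ has finite projective dimension. Since $\pi$ has a free resolution, it is perfect. Conversely, a perfect $\pi$ has finite projective dimension over each compact open subgroup. Projective representations of such a group are injective, so $\pi$ is projective over it.

In (2), a pro-$p$ Sylow subgroup $U$ of $G_c$ is small and open. A finite dimensional representation $\tau$ of $G_c$ is a summand of $\ind_U^{G_c}\tau$, and $\tau|_U$ is an iterated extension of trivial representations. So $\ind_{G_c}^G\tau$ is perfect, and (2) follows.

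In (3), admissibility is standard. As $\rho$ is admissible and finitely generated, $Q(a^{-1})$ kills $\rho$ for some polynomial $Q$ with $Q(0)\neq0$. Thus $\rho$ is a summand of the cone of $Q(a^{-1})$ on $\rho$. Taking this cone is a functor on $\cD^b(M)$. So by Lemma \ref{truncate}, it suffices to show that the cone of $Q(a^{-1})$ on $\Ind_P^Gk[M/K_M]$ is perfect for every good $K$.

This representation is $C_c^\infty(G/K_MN)$, and the operator induced by $a^{-1}$ is right translation by $a$. Summation along the fibers identifies it with $\varinjlim C_c^\infty(G/K_MN_j)$. By \eqref{localize} and Lemma \ref{KP}, this limit is $\cH^K[T^{-1}]=k[G/K][T^{-1}]$, with $T$ corresponding to right translation by $a$. Since $Q(0)\neq0$, inverting $T$ does not change the cone of $Q(T)$ up to quasi-isomorphism. So the cone is that of an endomorphism of $k[G/K]$, and it is perfect.
\end{proof}

\begin{remark}
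Suppose that $k$ is algebraically closed of characteristic $p$, and that $G$ has no element of order $p$. Then Theorem \ref{main}(1) applies to every irreducible subquotient of a principal series. Indeed, by \cite{AHHV} these are parabolically induced from generalized Steinberg representations tensored with finite dimensional representations. Tensoring with a finite dimensional representation preserves perfectness. So it suffices to see that sums of the subrepresentations $\Ind_{P_I}^Gk$ of $\Ind_{P_\emptyset}^Gk$ are perfect, and likewise for Levi subgroups. These subrepresentations are perfect and closed under intersection. They generate a distributive lattice, since $\Ind_{P_\emptyset}^Gk$ is multiplicity free \cite{Ly}. Induction on the number of summands completes the argument.
\end{remark}

Our first application is to the cohomology $H^i(G,\pi')=\Ext^i_G[k,\pi']$. The resolution by the building only gives vanishing for $i>\dim_{\Q_p}G+z+|\Sigma|$. The duality theorem removes the term $|\Sigma|$.

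\begin{prop}
Suppose that ${\rm char}\,k=p$ and that $G$ has no element of order $p$. Then $H^i(G,\pi')=0$ for all smooth $\pi'$ and all $i>d=\dim_{\Q_p}G+z$, whereas $H^d(G,k)\neq0$.
\end{prop}

\begin{proof}
We have $k^\vee=k$, and $L_Pk=k$ by Lemma \ref{recognize}. So the cone of the natural map $k\to\cS(k)$ is an iterated extension of the complexes $(\Ind_{P_I}^Gk)^\vee[\,|\Sigma\setminus I|\,]$ for $I\ne\Sigma$. By \eqref{PD} and Shapiro's lemma, $\Ext_U^j[\Ind_{P_I}^Gk,k]$ is dual to a sum of groups $H^{n-j}(U\cap gP_Ig^{-1},k)$. These vanish for $j<n(N_I)$, and $n(N_I)\geq|\Sigma\setminus I|$. So the cone has no cohomology in negative degrees. Hence neither has $\cS(k)$, and $k$ embeds in $H^0(\cS(k))$. Now apply Theorem \ref{main}(1) to $\pi=k$.
\end{proof}

Our second application is the analogue in characteristic $p$ of the cuspidal case of Theorem \ref{old}.

\begin{prop}
Suppose that ${\rm char}\,k=p$, and that $\pi$ is admissible and perfect with $L_P\pi=0$ for all proper parabolics $P$. Then for every smooth $\pi'$,
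$$\Ext^i_G[\pi,\pi']^\star\cong\Ext_G^{d-i}[\pi',\pi].$$
This holds, with $d=5$, for all irreducible supersingular representations of $\GL_2(\Q_p)$ over $\overline{\mathbb F}_p$ when $p\geq5$.
\end{prop}

\begin{proof}
By \eqref{casselman}, $\cA(\pi^\vee)=\pi^\vee$. For admissible $\pi$ we have $\pi^{\vee\vee}\cong\pi$ by \cite[\S3]{SSo}. So $\cS(\pi)\cong\pi$, and Theorem \ref{main}(1) applies.

By \cite{BL,Br}, a supersingular representation of $\GL_2(\Q_p)$ is the cokernel of an injective endomorphism of a representation compactly induced from a finite dimensional representation $\tau$ of $\Q_p^\times\GL_2(\Z_p)$. That induced representation is in turn the cokernel of an injective endomorphism of $\ind_{\GL_2(\Z_p)}^G\tau$. The latter is perfect by the proof of Proposition \ref{examples}(2), because $\GL_2(\Z_p)$ has no element of order $p$ for $p\geq5$. The vanishing of $L_P\pi$ is part of the computation for $\GL_2(\Q_p)$ in \cite{He}.
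\end{proof}

\begin{remark}
For a proper finite extension $F$ of $\Q_p$, the irreducible admissible supersingular representations of $\GL_2(F)$ over $\overline{\mathbb F}_p$ are not finitely presented \cite{Sc,Wu}. So they are not perfect, by Lemma \ref{truncate}. Theorem \ref{comparison} still applies to them. However, Theorem \ref{main}(2) shows that no bounded below complex gives them a duality valid for all smooth $\pi'$.
\end{remark}

\end{document}
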